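\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fw}{\mathfrak w}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{{\bar\imath}}
\DeclareMathOperator{\spec}{spec}

\numberwithin{equation}{section}

\begin{document}

\title{On sets of lengths in monoids of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring in at least two indeterminates over an arbitrary domain. We prove that every finite nonempty set of integers greater than one is a set of lengths in the semigroup of nonzero ideals of $R$. This settles a conjecture of Geroldinger and Khadam. The same conclusion holds for every noetherian domain of dimension at least two that is integrally closed or excellent. For local noetherian domains of dimension at least two with finite integral closure, we determine exactly when it holds.
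\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $R$ be a domain and let $\mathcal I(R)$ be the semigroup of its nonzero ideals under ideal multiplication. The set of lengths $\mathsf L(\fa)$ of an ideal $\fa$ consists of all $k$ such that $\fa$ is a product of $k$ multiplicatively irreducible ideals. In a Dedekind domain each of these sets is a singleton. At the opposite extreme are the monoids in which every finite nonempty subset of $\N_{\ge 2}$ is a set of lengths. Kainrath \cite{Ka} proved that Krull monoids with infinite class group and a prime divisor in each class are of this kind, and Frisch \cite{Fr} proved the same for the ring of integer-valued polynomials over $\Z$.

Geroldinger and Khadam \cite{GK} studied $\mathcal I(R)$ for $R = D[X_1, \ldots, X_n]$, where $D$ is a domain and $n \ge 2$, under the hypothesis that $\mathcal I(R)$ is a BF-monoid. Their main theorem \cite[Theorem 5.1]{GK} states, among other things, that the intervals $[2,k]$ are sets of lengths, that $\mathcal U_k(\mathcal I(R)) = \N_{\ge 2}$ for all $k \ge 2$, and that $\mathcal I(R)$ is fully elastic. They conjectured that every finite nonempty subset of $\N_{\ge 2}$ is a set of lengths \cite[Conjecture 5.12]{GK}. Bogdanovic, Cossu, and Khadam \cite{BCK} found new families of atoms of $\mathcal I(R)$ and computed sets of lengths in the submonoid of monomial ideals. Bogdanovic and Cossu \cite{BC} realized all finite intervals of $\N_{\ge 2}$ in that submonoid. There is a parallel conjecture, due to Fan and Tringali \cite{FT}, for the power monoid of $\N_0$ (see the survey \cite{Tr}). In that monoid all sumsets of sets of the form $\{1\}$ and $\{2,k\}$ are sets of lengths, by work of Reinhart \cite{Re}. Results for these two monoids do not automatically pass to $\mathcal I(R)$, because their embeddings into $\mathcal I(R)$ do not preserve atoms (\cite[Remark 5.11]{GK}, \cite[Section 2]{BCK}).

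In the present paper we prove the conjecture of Geroldinger and Khadam, and we do not need the BF-hypothesis: {\it for every finite nonempty $L \subset \N_{\ge 2}$ there are finitely many polynomials in $\Z[X_1,X_2]$ which generate an ideal with set of lengths $L$ in $D[X_1, \ldots, X_n]$, for every domain $D$ and every $n \ge 2$} (Corollary \ref{5.3}). This is a special case of our main result, Theorem \ref{5.1}, which also covers all noetherian domains of dimension at least two that are integrally closed or excellent (Corollary \ref{5.4}). Dimension alone does not suffice. A local noetherian domain of dimension at least two with finite integral closure $\overline R$ has the property in question if and only if $\overline R$ has no maximal ideal of height one (Theorem \ref{5.5} and Example \ref{5.6}).

The main obstacle is the failure of cancellation. In a product $IJ$ one can often enlarge or shrink $J$ without changing the product, and this may create atoms and hence unwanted lengths. (For power monoids, Reinhart \cite{Re} meets this obstacle with his relatively cancellative elements.) After the preparations of Section \ref{2}, we introduce in Section \ref{3} fractional ideals with a very simple multiplication table, and we show that each decomposition into two factors divides their poles between the factors. In Section \ref{4} we impose linear conditions and obtain ideals whose divisors can be listed completely in terms of subsets of a finite set $\Omega$. In Section \ref{5} we take for $\Omega$ a product of finite sets, so that factorizations come from the fibers of the projections. The idea of encoding lengths by such a product set is taken from the proof of Kainrath's theorem (\cite{Ka}, \cite[Chapter 7.4]{GHK}).

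\smallskip
\section{Background on the arithmetic of ideals and on ideal transforms} \label{2}
\smallskip

We write $\N$ for the positive integers and $\N_0 = \N \cup \{0\}$. Intervals $[a,b]$ consist of integers, $\subset$ allows equality, and $\uplus$ denotes a disjoint union. Rings are commutative with identity. Throughout, $R$ is a domain with quotient field $K$ and integral closure $\overline R$. For $R$-submodules $E, E' \subset K$ we set $(E : E') = \{ \tau \in K \colon \tau E' \subset E\}$.

\smallskip
\noindent
{\bf Arithmetic of Ideals.} We use the notation of \cite{GHK, GK}. An {\it atom} of $\mathcal I(R)$ is a nonzero proper ideal that is not a product of two proper ideals. A {\it factorization} of $\fa \in \mathcal I(R)$ is a representation of $\fa$ as a product of atoms, up to order, and its {\it length} is the number of factors. The lengths of all factorizations of $\fa$ form the set $\mathsf L(\fa)$, and $\mathcal L(\mathcal I(R)) = \{ \mathsf L(\fa) \colon \fa \in \mathcal I(R)\}$. Factorizations of $\fa$ may be computed in any divisor-closed subsemigroup containing $\fa$. If all sets of lengths are finite and nonempty, then $\mathcal I(R)$ is a {\it BF-monoid}. This is the case if $R$ is noetherian (\cite[Proposition 2.2]{GK}). We say that $\mathcal I(R)$ has a {\it full system of sets of lengths} if
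\[
\mathcal L(\mathcal I(R)) = \big\{ \{0\}, \{1\} \big\} \cup \{ L \subset \N_{\ge 2} \colon L \text{ is finite and nonempty} \} \,.
\]

\smallskip
\noindent
{\bf Ideal Transforms.} For nonzero $x, y \in R$ we set
\[
\fq = \langle x, y \rangle \quad \text{and} \quad T = R[x^{-1}] \cap R[y^{-1}] = \bigcup_{m \ge 1} (R : \fq^m) \,.
\]
If $x,y$ is a regular sequence, then $T = R$. We call the pair $(x,y)$ {\it suitable} if
\begin{itemize}
\item $T$ is a finitely generated $R$-module, and
\item the ring $R/\fq$ has a nonzero direct factor with connected spectrum.
\end{itemize}
For noetherian $R$, the second condition just says that $\fq \ne R$.

\begin{lemma} \label{2.1}
In each of the following cases $R$ has a suitable pair.
\begin{enumerate}
\item[(a)] $R = D[X_1, \ldots, X_n]$, where $D$ is a domain and $n \ge 2$.
\item[(b)] $R$ is noetherian and contains a regular sequence of length two.
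\item[(c)] $R$ is noetherian, $\overline R$ is a finitely generated $R$-module, and $R$ has a nonzero maximal ideal $\mathfrak m$ over which there lies no height-one prime of $\overline R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) take $(X_1, X_2)$, and in (b) take the regular sequence. In (c) choose a nonzero $x \in \mathfrak m$. The Krull domain $\overline R$ has only finitely many height-one primes containing $x$, and none of them contains $\mathfrak m$. By prime avoidance, some nonzero $y \in \mathfrak m$ lies in none of them. Then $T$ is contained in the localization of $\overline R$ at every height-one prime. Hence $T \subset \overline R$, and $T$ is finitely generated.
\end{proof}

We call a suitable pair {\it normalized} if $\fq$ lies in the Jacobson radical of $R$, $\spec(R/\fq)$ is connected, and $\fq T \subset R$.

\begin{lemma} \label{2.2}
Let $(x,y)$ be a suitable pair of $R$. Then there are a localization $R_0$ of $R$ and $m \in \N$ such that $(x^m, y^m)$ is a normalized pair of $R_0$, and such that contraction maps the semigroup of ideals of $R_0$ containing a power of $\fq R_0$ isomorphically onto a divisor-closed subsemigroup of $\mathcal I(R)$.
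\end{lemma}

\begin{proof}
Write the connected direct factor as $R/\mathfrak c$, where $\mathfrak c = \fq + eR$ and $e(1-e) \in \fq$, and set $R_0 = (1+\mathfrak c)^{-1}R$. Then $\fq R_0 = \mathfrak c R_0$ lies in the Jacobson radical of $R_0$, and $R/\mathfrak c^j \cong R_0/\mathfrak c^j R_0$ for all $j \in \N$. Thus extension is a multiplicative bijection from the ideals of $R$ containing a power of $\mathfrak c$ onto the ideals of $R_0$ containing a power of $\fq R_0$, with contraction as its inverse. The former ideals form a divisor-closed subsemigroup. The ring $R_0[x^{-1}] \cap R_0[y^{-1}] = TR_0$ is a finitely generated $R_0$-module, and it does not change if $x$ and $y$ are replaced by powers. So we may take any $m$ with $x^m T + y^m T \subset R$.
\end{proof}

\smallskip
From here to the end of Section \ref{4}, $(x,y)$ is a normalized pair of $R$, and
\[
\fn = \fq T\,, \qquad A = R/\fn \,.
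\]
The ideal $\fn$ is finitely generated, and $\fn^2 = \fq^2 T \subset \fq \subset \fn$. Hence $\fn$ lies in the Jacobson radical, and $\spec(A)$ is nonempty and connected. For polynomial rings one only needs the case $T = R$ and $\fn = \fq$.

\smallskip
\noindent
{\bf Henselizations.} Let $\fp \supset \fq$ be a prime ideal with residue field $\kappa$, and let $R'$ be the henselization of $R_{\fp}$. Then $R'$ is a local ring with maximal ideal $\fp R'$ and residue field $\kappa$, and it is faithfully flat over $R_{\fp}$. It satisfies Hensel's Lemma for systems: if $m$ polynomials in $m$ variables over $R'$ have a common zero in $\kappa^m$ at which their Jacobian determinant is nonzero, then this zero lifts to a common zero in $R'^{\,m}$ (\cite[18.5 and 18.6]{EGA}; no noetherian hypothesis is needed).

We set $K' = K \otimes_R R'$. By flatness, we may identify $E \otimes_R R'$ with $ER' \subset K'$ for every $R$-submodule $E \subset K$. This extension commutes with finite intersections, and hence with $(E : E')$ if $E'$ is finitely generated. An inclusion between submodules of $K$ holds if it holds after extension to $R'$ for every maximal ideal $\fp$. Furthermore,
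\begin{equation} \label{transform}
\text{if } \tau \in K' \text{ and } \fq^m \tau \subset TR' \text{ for some } m \in \N, \text{ then } \tau \in TR' \,.
\end{equation}
Indeed, $\fq^{m+1} \tau \subset R'$, so $\tau \in (x^{-m-1}R \cap y^{-m-1}R)R' \subset TR'$. Clearly, \eqref{transform} is also true for $R' = R$ and $K' = K$.

\smallskip
\section{On a family of fractional ideals} \label{3}
\smallskip

Let $V$ be a finite nonempty set with an involution $i \mapsto \bi$ without fixed points. We choose signs $\sigma_i = -\sigma_{\bi} \in \{1,-1\}$ and integers $k_i = k_{\bi} \ge 3$ such that $k_i \ne k_j$ for $j \notin \{i, \bi\}$. We set $N = 2 \max \{k_i \colon i \in V\}$ and
\[
f_i = \begin{cases} y^3 - x^{k_i} & \text{if } \sigma_i = 1, \\ y^3 - x^{k_i} + x^{N+2-k_i} y & \text{if } \sigma_i = -1. \end{cases}
\]
Thus $f_i = y^3 + \varphi_i x$ with $\varphi_i \in \fq^2$. We have $f_i \ne 0$, since otherwise $x^{-1} \in T$ and $1 \in \fn$. Let
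\[
\fw = \langle x, y^2 \rangle\,, \qquad t_i = x^N/f_i\,, \qquad u_i = x t_i\,, \qquad v_i = y^2 t_i \,,
\]
and, for $S \subset V$,
\[
F_S = \prod_{i \in S} f_i \quad \text{and} \quad M_S = R + \sum_{i \in S} \fw t_i = R + \sum_{i \in S} (Ru_i + Rv_i) \subset K \,.
\]
The goal of this section is Proposition \ref{3.4}. Its proof requires the following lemma for small perturbations of the $f_i$.

\begin{lemma} \label{3.1}
Let $R'$ be $R$ or one of the henselizations of Section \ref{2}. For each $j \in V$, let $g_j \in f_j + x^N \fw R'$ be a unit of $K'$. Let $i \in V$, and let $s$ be a product of elements each of which is $x$, or $g_j$ with $j \ne i$, or of the form $px + qy^2$ with $p \in R'^{\times}$ and $q \in R'$. If $w \in TR'$ and $sw \in g_i TR'$, then $w \in g_i TR'$.
\end{lemma}

\begin{proof}
By \eqref{transform}, applied to $w/g_i$, it suffices to show that $g_iR' + sR'$ contains a power of $\fq$. Since $g_i \equiv y^3 \bmod xR'$, it is enough to show that every prime $\mathfrak P$ of $R'$ containing $g_i$ and $s$ contains $x$. Assume that $x \notin \mathfrak P$, and compute in the domain $R'/\mathfrak P$, whose Jacobson radical contains $x$ and $y$. Set $k = k_i$. As $N \ge 2k$, the equation $g_i = 0$ shows that $y^3$ is associated to $x^k \ne 0$. One of the factors of $s$ vanishes, so there are three cases.

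If $g_j = 0$ with $j \notin \{i, \bi\}$, then $y^3$ is also associated to $x^{k_j}$, which is impossible because $k_j \ne k$. If $g_{\bi} = 0$, then $g_i - g_{\bi} = 0$ yields $y \in \langle x^{k-1}, x^{k-2}y^2 \rangle$. Hence $x^{k-1}$ divides $y$, and $x^{3k-3}$ divides $x^k$, which is impossible. If $px + qy^2 = 0$ with a unit $p$, then $y^2$ divides $x$, and $y^{2k}$ divides $y^3$, which is impossible too.
\end{proof}

\begin{lemma} \label{3.2}
Let $i, j \in V$ be distinct and let $S, S' \subset V$ be disjoint.
\begin{enumerate}
\item $u_iv_j$ and $v_iv_j$ lie in $\fn^2 M_{\{i,j\}}$, and so does $u_iu_j$ if $j \ne \bi$. Moreover,
\[
u_i u_{\bi} \in \sigma_i (v_i - v_{\bi}) + \fn^2 M_{\{i, \bi\}} \quad \text{and} \quad \fn v_i \subset \fn^2 M_{\{i\}} \,.
\]
\item $M_S M_{S'} = M_{S \cup S'}$. The module $F_SM_S$ is an ideal of $R$ containing a power of $\fq$, and it is contained in $\fq$ if $S \ne \emptyset$.
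\item If $r + \sum_{l \in V} w_l t_l = 0$ with $r, w_l \in T$, then $w_l \in f_l T$ for all $l$, and $r \in x^N T$.
\item If $r + \sum_{l \in V} (p_l u_l + q_l v_l) = 0$ with $r, p_l, q_l \in R$, then $r, p_l \in \fn^2$ and $q_l \in \fn$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We use the identity $(f_j - f_i) t_it_j = x^N (t_i - t_j)$. Let $j \ne \bi$ and $k = \min\{k_i, k_j\}$. Then $f_j - f_i \in x^k R^{\times}$ and $N - k \ge 3$, so already $t_it_j$ lies in $x^2 M_{\{i,j\}}$.

Now let $j = \bi$ and $k = k_i$, where by symmetry $\sigma_i = 1$. The identity reads $y t_it_j = x^{k-2}(t_i - t_j)$. Hence
\[
u_iv_j = v_iu_j = x^{k-2}y (u_i - u_j) \quad \text{and} \quad v_iv_j = x^{k-2}y (v_i - v_j) \,.
\]
From $(y^3 - x^k) t_i = x^N$ we get $x^k t_it_j = y^3t_it_j - x^Nt_j = x^{k-2}(v_i - v_j) - x^N t_j$, that is,
\[
u_iu_j = v_i - v_j - x^{N+1-k} u_j \,.
\]
Finally, $xv_i = y^2u_i$ and $yv_i = x^N - \varphi_i u_i$. Thus $\fq v_i \subset \fq^2 M_{\{i\}}$, and we multiply by $T$.

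2. The first statement follows from 1. It shows that $F_SM_S$ is the product of the ideals $\langle f_l, x^{N+1}, x^Ny^2 \rangle$ with $l \in S$. Each of them contains $x^{N+1}$ and $y^{3N+3}$, and hence lies between $\fq^{4N+4}$ and $\fq$.

3. Multiplying by $F_V$, we find that $x^N F_{V \setminus \{l\}} w_l \in f_l T$. Lemma \ref{3.1} gives $w_l \in f_lT$. Hence $w_lt_l \in x^NT$ for all $l$, and $r \in x^NT$.

4. By 3., we have $r \in x^NT \subset \fn^2$ and $p_lx + q_ly^2 = \tau (y^3 + \varphi_l x)$ with $\tau \in T$. The element
\[
\rho = (p_l - \tau \varphi_l)/y^2 = (\tau y - q_l)/x
\]
lies in $T$, because both numerators lie in $R$. Therefore $p_l = \tau\varphi_l + \rho y^2 \in \fn^2$ and $q_l = \tau y - \rho x \in \fn$.
\end{proof}

By Lemma \ref{3.2}.4, an element $a = r + \sum_{i \in V} (p_iu_i + q_iv_i) \in M_V$ has well-defined {\it coordinates}
\[
\eps(a) = r + \fn^2 \in R/\fn^2\,, \qquad \alpha_i(a) = p_i + \fn^2 \in R/\fn^2\,, \qquad \beta_i(a) = q_i + \fn \in A \,.
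\]
In an equation over $A$ or over a residue field, they are understood to be reduced accordingly. The coordinates are $R$-linear, and $\alpha_i$ and $\beta_i$ vanish on $M_S$ if $i \notin S$. They extend linearly to $M_VR'$ for each henselization $R'$.

\begin{lemma} \label{3.3}
Let $S, S' \subset V$ be disjoint. The following statements hold over $R$, and 1. and 2. also hold after extension to $R'$.
\begin{enumerate}
\item For all $a \in M_S$, $b \in M_{S'}$, and $i \in V$, we have $\eps(ab) = \eps(a)\eps(b)$ and
\begin{align*}
\alpha_i(ab) &= \alpha_i(a)\eps(b) + \eps(a)\alpha_i(b) \,, \\
\beta_i(ab) &= \beta_i(a)\eps(b) + \eps(a)\beta_i(b) + \sigma_i \big( \alpha_i(a)\alpha_{\bi}(b) + \alpha_{\bi}(a)\alpha_i(b) \big) \,.
\end{align*}
\item Let $a \in M_S$ and $a_i \in M_{S \setminus \{i\}}$, for $i \in S$, satisfy $\eps(a) = \eps(a_i) = 1$. Then $a$ and the elements $u_ia_i$, $v_ia_i$ generate $M_S$.
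\item An element of $M_S$ all of whose coordinates vanish lies in $\fn^2M_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. and 3. follow from Lemma \ref{3.2}.1.

2. Modulo $\fn M_S$, the element $v_ia_i$ equals $v_i$, the element $u_ia_i$ equals $u_i$ plus a linear combination of the $v_j$, and $a$ equals $1$ plus a linear combination of the $u_j$ and $v_j$, where $j \in S$. Now apply Nakayama's Lemma.
\end{proof}

The reason behind the next result is that elements of $M_S$ have at most simple poles along each $f_i$, so that two factors cannot share a pole.

\begin{proposition} \label{3.4}
Let $S \subset V$ and let $\fa$ be a finitely generated $R$-module with $\fn M_S \subset \fa \subset M_S$. Suppose that $\fa$ contains an element with $\eps = 1$ and, for each $i \in S$, an element with $\eps = 0$ and $\alpha_i = 1$. Let $I, J \subset K$ be $R$-submodules with $IJ = \fa$. Then there is a unique decomposition $S = S_1 \uplus S_2$ such that
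\[
\Gamma I \subset M_{S_1} \quad \text{and} \quad \Gamma^{-1} J \subset M_{S_2}
\]
for some invertible fractional ideal $\Gamma$ of $R$.
\end{proposition}

\begin{proof}
We first prove three assertions.
\begin{enumerate}
\item[{\bf A1.}] Let $\fp \supset \fq$ be a prime and $R'$ the henselization of $R_\fp$. There are a decomposition $S = S_1 \uplus S_2$ and $\gamma \in K'^{\times}$ with $\gamma I \subset M_{S_1}R'$ and $\gamma^{-1}J \subset M_{S_2}R'$.
\item[{\bf A2.}] The decomposition in {\bf A1} is unique and does not depend on $\fp$.
\item[{\bf A3.}] $(M_S : \fa) = R$.
\end{enumerate}

\smallskip
\noindent
{\it Proof of} {\bf A1}. There are $a_0 \in I$ and $b_0 \in J$ such that
\[
a_0b_0 = r_0 + \sum_{i \in S} (p_iu_i + q_iv_i) \quad \text{with } r_0 \in R \setminus \fp \text{ and } p_i, q_i \in R \,.
\]
We begin by factoring this element over $R'$. Let $Y_i, Z_i$, for $i \in S$, be indeterminates, and set $Y_i = 0$ for $i \notin S$. Among any three elements of $V$, two lie in distinct orbits of the involution. Therefore Lemma \ref{3.2} gives
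\[
\prod_{i \in S} (1 + Y_iu_i + Z_iv_i) = \Phi + \sum_{i \in S} (\Phi_i u_i + \Psi_i v_i)
\]
with polynomials over $R$ such that $\Phi \equiv 1$, $\Phi_i \equiv Y_i$, and $\Psi_i \equiv Z_i + \sigma_i Y_iY_{\bi}$ modulo $\fn$. Consider the system
\[
C\Phi = r_0\,, \qquad C\Phi_i = p_i\,, \qquad C\Psi_i = q_i \qquad (i \in S)
\]
in the unknowns $C, Y_i, Z_i$. Over $\kappa$ it can be solved successively for $C$, the $Y_i$, and the $Z_i$. At this solution the Jacobian matrix is triangular, with diagonal entries $1, r_0, \ldots, r_0$. By Hensel's Lemma,
\[
a_0b_0 = c \prod_{i \in S} e_i\,, \quad \text{where } c \in R'^{\times} \text{ and } e_i = 1 + \xi_iu_i + \zeta_iv_i \text{ with } \xi_i, \zeta_i \in R' \,.
\]
The $e_i$ are units of $K'$, because $a_0b_0 \in K^{\times}$. Thus Lemma \ref{3.1} applies to the elements $g_i = f_ie_i$ (with $g_i = f_i$ for $i \notin S$). For $i \in S$ and $U \subset S$, we set $t_i^* = t_i/e_i = x^N/g_i$ and $e_U = \prod_{j \in U} e_j$. By Lemma \ref{3.3}.2,
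\[
M_U^* := e_U^{-1} M_U R' = R' + \sum_{j \in U} \fw R' \, t_j^* \,.
\]
The modules $I^* = a_0^{-1}I$ and $J^* = b_0^{-1}J$ contain $1$, and $I^*J^* = (ce_S)^{-1}\fa \subset M_S^*$. Hence both are contained in $M_S^*$.

For $i \in S$, define an $R'$-linear map
\[
\lambda_i \colon M_S^* \to \kappa\,, \qquad \lambda_i(a) = \alpha_i(e_Sa) - \xi_i \, \eps(e_Sa) \,.
\]
By Lemma \ref{3.3}.1, it sends $xt_i^*$ to $1$, and it sends the remaining generators $1$, $xt_j^*$ ($j \ne i$), and $y^2t_j^*$ of $M_S^*$ to $0$. For distinct $j, l \in S$, the module $\fw^2R' t_j^*t_l^*$ lies in $M_S^*$, and the same lemma shows that $\lambda_i$ vanishes on it. By the hypothesis on $\fa$, the map $\lambda_i$ does not vanish on $I^*J^*$.

Now let
\[
a = r + \sum_{j \in S} w_jt_j^* \in I^* \quad \text{and} \quad b = r' + \sum_{j \in S} w_j't_j^* \in J^* \,,
\]
with $r, r' \in R'$ and $w_j, w_j' \in \fw R'$. Set $G = \prod_{j \in S} g_j$, so that $GM_S^* \subset R'$. Since $ab \in M_S^*$, we have $(Ga)(Gb) \in GR'$. Modulo $g_jR'$ this product equals $w_jw_j' (x^NG/g_j)^2$. Hence Lemma \ref{3.1} yields
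\begin{equation} \label{pole}
w_jw_j' \in g_jTR' \quad \text{for all } j \in S \,.
\end{equation}
In particular, $w_jw_j' (t_j^*)^2 \in x^N TR' t_j^* \subset \fn M_S^*$. Expanding $ab$, we obtain
\[
\lambda_i(ab) = r'\lambda_i(a) + r\lambda_i(b) \,.
\]
Thus $\lambda_i$ cannot vanish on both $I^*$ and $J^*$.

Let $S_1 = \{ i \in S \colon \lambda_i(I^*) \ne 0\}$ and $S_2 = S \setminus S_1$. If $i \in S_1$, we may choose $a$ above with $\lambda_i(a) \ne 0$, which means that $w_i = px + qy^2$ with $p \in R'^{\times}$. For every $b \in J^*$, \eqref{pole} and Lemma \ref{3.1} then give $w_i' \in g_iTR'$, whence $w_i't_i^* \in x^NTR' \subset R'$. This proves that $J^* \subset M_{S_2}^*$. Since $\lambda_i(J^*) \ne 0$ for all $i \in S_2$, the same argument gives $I^* \subset M_{S_1}^*$. So $\gamma = e_{S_1}/a_0$ is as required, because $\gamma I = e_{S_1}I^*$ and $\gamma^{-1}J = c\,e_{S_2}J^*$.

\smallskip
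\noindent
{\it Proof of} {\bf A2}. For $i \in S$, let $\mathfrak d_i(I,J)$ be the ideal of $A$ generated by the determinants
\[
\eps(ab)\alpha_i(a'b) - \eps(a'b)\alpha_i(ab) \qquad (a, a' \in I, \ b \in J) \,.
\]
Let $\fp, S_1, S_2, \gamma$ be as in {\bf A1}. If $i \in S_1$, then Lemma \ref{3.3}.1 gives
\[
\big( \eps(ab), \alpha_i(ab) \big) = \eps(\gamma^{-1}b) \cdot \big( \eps(\gamma a), \alpha_i(\gamma a) \big) \in \kappa^2 \quad \text{for all } a \in I, \ b \in J \,.
\]
By the hypothesis on $\fa$, these vectors span $\kappa^2$. Hence $\mathfrak d_i(I,J) \not\subset \fp/\fn$, while $\mathfrak d_i(J,I) \subset \fp/\fn$. If $i \in S_2$, the two ideals exchange their roles. So $S_1$ is determined by $\fp$, and each of the conditions $i \in S_1$ and $i \in S_2$ defines an open subset of $\spec(A)$. As $\spec(A)$ is connected, the assertion follows.

\smallskip
\noindent
{\it Proof of} {\bf A3}. Let $\tau \in (M_S : \fa)$. Then $\tau \fn F_SM_S \subset R$, and hence $\tau \in T$ by Lemma \ref{3.2}.2. Choose $a = r + \sum w_it_i \in \fa$ with $r \in 1 + \fn^2 \subset R^{\times}$ and $w_i \in \fw$, and write $\tau a = r' + \sum w_i't_i$ with $r' \in R$ and $w_i' \in \fw$. Lemma \ref{3.2}.3 gives $\tau r - r' \in x^NT \subset R$, whence $\tau \in R$.

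\smallskip
Let now $S = S_1 \uplus S_2$ be given by {\bf A1} and {\bf A2}. We choose finitely generated submodules $I_0 \subset I$ and $J_0 \subset J$ with $I_0J_0 = \fa$, and we set $\Gamma = (M_{S_1} : I_0)$ and $\Gamma' = (M_{S_2} : J_0)$. Then $\Gamma\Gamma' \subset R$ by {\bf A3}. Every maximal ideal $\fp$ contains $\fq$, and for $R'$ and $\gamma$ as in {\bf A1} we have $\gamma \in \Gamma R'$ and $\gamma^{-1} \in \Gamma'R'$. Therefore $\Gamma R' = \gamma R'$ and $\Gamma'R' = \gamma^{-1}R'$. So the relations $\Gamma\Gamma' = R$, $\Gamma I \subset M_{S_1}$, and $\Gamma'J \subset M_{S_2}$ hold after extension to each such $R'$, and hence they hold over $R$. Uniqueness follows from {\bf A2}, since invertible ideals are locally principal.
\end{proof}

\smallskip
\section{On ideals attached to admissible sets} \label{4}
\smallskip

Let $\Omega$ be a finite set with $|\Omega| \ge 2$, and suppose that a subset $W(\mu,\nu) = W(\nu,\mu) \subset \Omega$ is given for any two distinct $\mu, \nu \in \Omega$. We call $B \subset \Omega$ {\it admissible} if, for all distinct $\mu, \nu \in \Omega$,
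\[
B \cap W(\mu,\nu) \ne \emptyset \quad \text{implies that} \quad \mu \in B \ \text{ or } \ \nu \in B \,.
\]
The sets $\emptyset$ and $\Omega$ are admissible, and so are unions of admissible sets.

We apply Section \ref{3} to the set $V$ of all ordered pairs $\mu\nu = (\mu,\nu)$ of distinct elements of $\Omega$, with the involution $\mu\nu \mapsto \nu\mu$. For $B \subset \Omega$, let
\[
V(B) = \{ \mu\nu \in V \colon \mu \in B \} \quad \text{and} \quad M(B) = M_{V(B)} \,.
\]
Let $P$ be the set of all $a \in M(\Omega)$ for which there is a family $(c_\omega)_{\omega \in \Omega}$ in $A$ such that the equations
\begin{equation} \label{P}
\alpha_{\mu\nu}(a) = c_\mu \quad \text{and} \quad \beta_{\mu\nu}(a) + \beta_{\nu\mu}(a) = \sum_{\omega \in W(\mu,\nu)} c_\omega
\end{equation}
hold in $A$ for all $\mu\nu \in V$. Then $P$ is an $R$-module containing $R$, $\fn M(\Omega)$, and all elements $d_{\mu\nu} = v_{\mu\nu} - v_{\nu\mu}$. Let $\delta \colon M(\Omega) \to M(\Omega)/P$ be the canonical map, and note that its target is an $A$-module. By Lemma \ref{3.2}.1, the products $u_iu_j$, $u_iv_j$, and $v_iv_j$ with $i \ne j$ lie in $P$. Hence, for disjoint $S, S' \subset V$,
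\begin{equation} \label{leibniz}
\delta(ab) = \eps(b)\delta(a) + \eps(a)\delta(b) \quad \text{for all } a \in M_S, \ b \in M_{S'} \,.
\end{equation}

For an admissible set $B$ and $\theta \in \delta(M(B))$, we define
\[
\fa(B,\theta) = \{ a \in M(B) \colon \delta(a) = \eps(a)\theta \} \,.
\]
Whenever we use this symbol, it is understood that $B$ and $\theta$ are of this kind. Note that $\fa(\emptyset,0) = R$ and $\fa(\Omega,0) = P$.

We exhibit generators of $\fa(B,\theta)$. Since $\delta(1) = 0$, there is $a_\theta \in M(B)$ with $\eps(a_\theta) = 1$ and $\delta(a_\theta) = \theta$. For $\omega \in B$, let
\[
z_\omega^B = \sum_{\nu \ne \omega} u_{\omega\nu} \ + \sum_{\{\mu,\nu\} \colon \omega \in W(\mu,\nu)} v_{\mu\nu} \,,
\]
where each unordered pair in the second sum is given one ordering with $\mu \in B$. This is possible because $B$ is admissible. Then $z_\omega^B \in P \cap M(B)$ and $\eps(z_\omega^B) = 0$. For any such choices we have
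\begin{equation} \label{generators}
\fa(B,\theta) = Ra_\theta + \sum_{\omega \in B} Rz_\omega^B + \sum_{\mu,\nu \in B, \ \mu \ne \nu} Rd_{\mu\nu} + \fn M(B) \,.
\end{equation}
The inclusion $\supset$ is clear. Conversely, let $a \in \fa(B,\theta)$. After subtracting a multiple of $a_\theta$, we have $\eps(a) = 0$, and hence $a \in P$. The family in \eqref{P} vanishes outside $B$, so after subtracting multiples of the $z_\omega^B$ it is zero. Then $\beta_{\mu\nu}(a) = -\beta_{\nu\mu}(a)$, and this coordinate vanishes unless $\mu, \nu \in B$. Thus $a$ lies in the sum of the last two terms of \eqref{generators}.

In particular, $\fa(B,\theta)$ satisfies the hypotheses of Proposition \ref{3.4} with $S = V(B)$.

\begin{lemma} \label{4.1}
If $B_1$ and $B_2$ are disjoint, then $\fa(B_1,\theta_1) \, \fa(B_2,\theta_2) = \fa(B_1 \cup B_2, \theta_1 + \theta_2)$.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be the product and $B = B_1 \cup B_2$. By \eqref{leibniz}, $\mathfrak b \subset \fa(B, \theta_1 + \theta_2)$. We show that $\mathfrak b$ contains the four terms of \eqref{generators}. Choose $a_1 \in \fa(B_1,\theta_1)$ and $a_2 \in \fa(B_2,\theta_2)$ with $\eps(a_1) = \eps(a_2) = 1$. Then $a_1a_2 \in \mathfrak b$ can serve as $a_{\theta_1+\theta_2}$. Lemma \ref{3.3}.2 gives $M(B) = M(B_1)a_2 + M(B_2)a_1$, and so $\fn M(B) \subset \mathfrak b$.

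We now compute modulo $\fn M(B)$, using Lemma \ref{3.2}.1. If $\mu, \nu \in B_1$, then $d_{\mu\nu} \equiv d_{\mu\nu}a_2$, and similarly if $\mu, \nu \in B_2$. If $\mu \in B_1$ and $\nu \in B_2$, then
\[
z_\mu^{B_1} z_\nu^{B_2} \equiv u_{\mu\nu}u_{\nu\mu} \equiv \pm d_{\mu\nu} \,.
\]
Thus $d_{\mu\nu} \in \mathfrak b$ for all distinct $\mu, \nu \in B$. For $\omega \in B_1$, the difference $z_\omega^{B_1}a_2 - z_\omega^{B_1}$ is congruent to a linear combination of these $d_{\mu\nu}$. Hence $z_\omega^{B_1} \in \mathfrak b$, and this element can serve as $z_\omega^B$. The case $\omega \in B_2$ is symmetric.
\end{proof}

Up to invertible ideals, there are no further decompositions. It is here that we use that $\eps$ and the $\alpha_i$ are defined modulo $\fn^2$, and not merely modulo $\fn$.

\begin{proposition} \label{4.2}
Let $I, J \subset K$ be $R$-submodules with $IJ = \fa(B,\theta)$. Then there are a decomposition $B = B_1 \uplus B_2$ into admissible sets, elements $\theta_1 \in \delta(M(B_1))$ and $\theta_2 \in \delta(M(B_2))$, and an invertible fractional ideal $\Gamma$ such that
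\[
\Gamma I = \fa(B_1,\theta_1) \quad \text{and} \quad \Gamma^{-1}J = \fa(B_2,\theta_2) \,.
\]
The sets $B_1$ and $B_2$ are uniquely determined by $I$ and $J$.
\end{proposition}

\begin{proof}
Proposition \ref{3.4} gives the uniqueness, and it allows us to assume that $I \subset M_{S_1}$ and $J \subset M_{S_2}$, where $V(B) = S_1 \uplus S_2$. By symmetry, it suffices to show that $S_1 = V(B_1)$ and $I = \fa(B_1,\theta_1)$ for some admissible $B_1$ and some $\theta_1$.

The product of the ideals $\eps(I)$ and $\eps(J)$ is $R/\fn^2$. So there are $a_0 \in I$ and $b_0 \in J$ with $\eps(a_0) = \eps(b_0) = 1$. Set $\theta_1 = \theta - \delta(b_0)$. Applying \eqref{leibniz} to $ab_0 \in \fa(B,\theta)$, we get
\begin{equation} \label{inherit}
\delta(a) = \eps(a)\theta_1 \quad \text{for all } a \in I \,.
\end{equation}
In particular, $\theta_1 = \delta(a_0) \in \delta(M_{S_1})$.

For $z \in IJ$, choose a representation $z = \sum_l a_lb_l$ with $a_l \in I$ and $b_l \in J$, choose lifts $r_l \in R$ of $\eps(b_l)$, and set $z^\flat = \sum_l r_la_l \in I$. By Lemma \ref{3.3}.1, the elements $z$ and $z^\flat$ agree in the coordinates
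\begin{equation} \label{flat}
\eps\,, \qquad \alpha_i \ \text{ for } i \in S_1\,, \qquad \beta_i \ \text{ for } i \text{ with } \{i, \bi\} \subset S_1 \,.
\end{equation}

Let $B_1 \subset B$ be the set of all $\omega$ such that $\omega\nu \in S_1$ for some $\nu$. Let $\omega \in B_1$ and $a = (z_\omega^B)^\flat$. Then $\eps(a) = 0$, so $a \in P$ by \eqref{inherit}. We have $\alpha_{\omega\nu}(a) = 1$ for some $\nu$, and $\alpha_{\mu\nu}(a) = 0$ whenever $\mu \ne \omega$. Hence the family attached to $a$ by \eqref{P} is given by $c_\omega = 1$ and $c_\mu = 0$ for $\mu \ne \omega$. Since $a \in M_{S_1}$ and $A \ne 0$, the first equation of \eqref{P} shows that $\omega\nu \in S_1$ for all $\nu \ne \omega$. The second one shows that $\mu\nu \in S_1$ or $\nu\mu \in S_1$ whenever $\omega \in W(\mu,\nu)$. Thus $S_1 = V(B_1)$ and $B_1$ is admissible. By \eqref{inherit}, $I \subset \fa(B_1,\theta_1)$.

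Conversely, let $a \in \fa(B_1,\theta_1)$. By \eqref{leibniz}, $ab_0 \in \fa(B,\theta) = IJ$, and we set $a' = a - (ab_0)^\flat \in \fa(B_1,\theta_1)$. By Lemma \ref{3.3}.1, $a$ and $ab_0$ agree in the coordinates \eqref{flat}, so these coordinates of $a'$ vanish. As $a' \in M_{S_1}$, it follows that $\eps(a') = 0$ and $\alpha_i(a') = 0$ for all $i \in V$. Hence $a' \in P$, and \eqref{P} gives $\beta_i(a') = -\beta_{\bi}(a')$ for all $i \in V$. Therefore $\beta_i(a')$ also vanishes if $i \notin S_1$ or $\bi \notin S_1$. So all coordinates of $a'$ vanish, and Lemma \ref{3.3}.3 yields
\[
a' \in \fn^2 M(B_1) \subset \fn \, \fa(B_1,\theta_1) \,.
\]
We have shown that $\fa(B_1,\theta_1) = I + \fn\,\fa(B_1,\theta_1)$. Since $\fa(B_1,\theta_1)$ is finitely generated, Nakayama's Lemma gives $I = \fa(B_1,\theta_1)$.
\end{proof}

\smallskip
\section{On the system of sets of lengths of the monoid of nonzero ideals} \label{5}
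\smallskip

In this section $R$ is again an arbitrary domain. Our main result reads as follows.

\begin{theorem} \label{5.1}
Let $R$ be a domain having a suitable pair, let $h \in \N$, and let $\ell_1, \ldots, \ell_h \in \N_{\ge 2}$ be not necessarily distinct. Then there is an ideal $\fA \in \mathcal I(R)$ with the following properties.
\begin{enumerate}
\item $\mathsf L(\fA) = \{\ell_1, \ldots, \ell_h\}$.
\item $\fA$ has $h$ pairwise distinct factorizations whose lengths are $\ell_1, \ldots, \ell_h$.
\end{enumerate}
\end{theorem}

The second statement is a lower bound for the number of factorizations of each length; we do not claim that there are no others. For the proof we use the data
\[
\Omega = [1,\ell_1] \times \ldots \times [1,\ell_h] \quad \text{and} \quad W(\mu,\nu) = \{\mu_1,\nu_1\} \times \ldots \times \{\mu_h,\nu_h\} \,.
\]
For $s \in [1,h]$, an {\it $s$-fiber} is a fiber of the projection $\Omega \to [1,\ell_s]$. Since all $\ell_s \ge 2$, an $s$-fiber contains no $s'$-fiber with $s' \ne s$.

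\begin{lemma} \label{5.2}
Every union of $s$-fibers is admissible. Conversely, if $\Omega = B_1 \uplus \ldots \uplus B_m$ with admissible sets $B_j$, then there is $s \in [1,h]$ such that every $B_j$ is a union of $s$-fibers.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second one, define $\chi \colon \Omega \to [1,m]$ by $\omega \in B_{\chi(\omega)}$. Admissibility means that $\chi(\omega) \in \{\chi(\mu), \chi(\nu)\}$ for all $\omega \in W(\mu,\nu)$. We may assume that $\chi$ is not constant. Then it takes distinct values at two points that differ in just one coordinate, say the first. So there is $\xi \in \prod_{s \ge 2} [1,\ell_s]$ such that $\chi(\,\cdot\,,\xi)$ is not constant. Let $p \in [1,\ell_1]$, and choose $p'$ with $\chi(p',\xi) \ne \chi(p,\xi)$. For every $\xi'$ we have $(p,\xi) \in W\big( (p',\xi), (p,\xi') \big)$, and hence $\chi(p,\xi') = \chi(p,\xi)$. Thus $\chi$ is constant on every $1$-fiber.
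\end{proof}

\begin{proof}[Proof of Theorem \ref{5.1}]
The ideal that we construct contains a power of $\fq$. So, by Lemma \ref{2.2}, we may assume that the pair $(x,y)$ is normalized. We apply Section \ref{4} to the above data, and set
\[
\fA(B,\theta) = F_{V(B)} \, \fa(B,\theta) \quad \text{and} \quad \fA = \fA(\Omega,0) = F_V P \,.
\]
By Lemma \ref{3.2}.2 and \eqref{generators}, $\fA(B,\theta)$ is an ideal of $R$ containing a power of $\fq$, and it is contained in $\fq$ if $B \ne \emptyset$. The product formula of Lemma \ref{4.1} holds for these ideals as well. We need the following assertion.

\begin{enumerate}
\item[{\bf A.}] Let $\fA(B,0) = I_1 \cdot \ldots \cdot I_m$ with proper ideals $I_j$ of $R$. Then $B = B_1 \uplus \ldots \uplus B_m$ with nonempty admissible sets $B_j$, and $I_j = \Gamma_j \fA(B_j,\theta_j)$ for some $\theta_j$ and some invertible fractional ideals $\Gamma_j \subset T$.
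\end{enumerate}

\noindent
{\it Proof of} {\bf A}. By Proposition \ref{4.2} and induction on $m$, we have $B = B_1 \uplus \ldots \uplus B_m$ with admissible sets $B_j$, and $I_j = \Gamma_j\fA(B_j,\theta_j)$ with $\Gamma_1 \cdot \ldots \cdot \Gamma_m = R$. Since $I_j \subset R$ and $\fA(B_j,\theta_j)$ contains a power of $\fq$, we have $\Gamma_j \subset T$. The ideals $\Gamma_jT$ of $T$ have product $T$, so each of them equals $T$. If $B_j$ were empty, then $I_j = \Gamma_j$ would be a proper ideal of $R$ with $I_jT = T$. This is impossible, because $T$ is integral over $R$.

\smallskip
1. Let $s \in [1,h]$. By Lemma \ref{4.1},
\begin{equation} \label{factorization}
\fA = \prod_{B} \fA(B,0) \,,
\end{equation}
where $B$ runs through the $\ell_s$ distinct $s$-fibers. Assume that one of the proper ideals $\fA(B,0)$ is not an atom. By {\bf A}, the fiber $B$ is the disjoint union of two nonempty admissible sets. Together with $\Omega \setminus B$, they form a decomposition of $\Omega$ into admissible sets. By Lemma \ref{5.2}, each of the two contains an $s'$-fiber for some $s'$. But a proper subset of $B$ contains no fiber, a contradiction. Hence \eqref{factorization} is a factorization, and $\ell_s \in \mathsf L(\fA)$.

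Conversely, let $\fA = I_1 \cdot \ldots \cdot I_m$ with atoms $I_j$, and write $I_j = \Gamma_j\fA(B_j,\theta_j)$ as in {\bf A}. By Lemma \ref{5.2}, there is $s$ such that every $B_j$ is a union of $s$-fibers. Assume that some $B_j$ is not a single fiber. Then $B_j = B' \uplus B''$ with nonempty admissible sets $B'$ and $B''$. Since $M(B_j) = M(B') + M(B'')$, we can write $\theta_j = \theta' + \theta''$ with $\theta' \in \delta(M(B'))$ and $\theta'' \in \delta(M(B''))$. Lemma \ref{4.1} gives
\[
I_j = \big( \Gamma_j \fA(B',\theta') \big) \cdot \fA(B'',\theta'') \,.
\]
Both factors are contained in $T\fq = \fn$, so they are proper ideals of $R$, a contradiction. Thus $B_1, \ldots, B_m$ are precisely the $s$-fibers, and $m = \ell_s$.

2. Suppose that the factorizations \eqref{factorization} for $s$ and $s'$ coincide. Then there are an $s$-fiber $B$ and an $s'$-fiber $B'$ with $\fA(B,0) = \fA(B',0)$ and $\fA(\Omega \setminus B,0) = \fA(\Omega \setminus B',0)$. With $\gamma = F_{V(B)}/F_{V(B')}$, this means that
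\[
\gamma \, \fa(B,0) = \fa(B',0) \quad \text{and} \quad \gamma^{-1} \fa(\Omega \setminus B,0) = \fa(\Omega \setminus B',0) \,.
\]
The uniqueness in Proposition \ref{4.2} gives $B = B'$, whence $s = s'$.
\end{proof}

We now obtain \cite[Conjecture 5.12]{GK}, in a form that is uniform in the coefficient domain and in the number of indeterminates.

\begin{corollary} \label{5.3}
Let $L \subset \N_{\ge 2}$ be finite and nonempty. There is a finite set $E \subset \Z[X_1,X_2]$ such that, for every domain $D$ and every $n \ge 2$, the ideal generated by $E$ in $R = D[X_1, \ldots, X_n]$ has set of lengths $L$ in $\mathcal I(R)$. In particular, if $\mathcal I(R)$ is a {\rm BF}-monoid, then it has a full system of sets of lengths.
\end{corollary}

\begin{proof}
Let $L = \{\ell_1, \ldots, \ell_h\}$ and $(x,y) = (X_1,X_2)$. In Lemma \ref{2.2} we may take $R_0 = (1+\fq)^{-1}R$ and $m = 1$, and then $\fn = \fq R_0$. By \eqref{generators}, with $a_\theta = 1$, the ideal $F_VP$ of $R_0$ is generated by finitely many polynomials with integer coefficients, which do not depend on $D$ or $n$. By the proof of Lemma \ref{3.2}.2, it contains all monomials in $X_1, X_2$ of degree $(4N+4)|V|+1$. Let $E$ consist of these polynomials and monomials. Then $E$ generates the contraction of $F_VP$ to $R$, which has set of lengths $L$.
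\end{proof}

A full system of sets of lengths immediately gives $\mathcal U_k(\mathcal I(R)) = \N_{\ge 2}$ for all $k \ge 2$ and full elasticity, which are statements 2 and 4 of \cite[Theorem 5.1]{GK}. It also shows that the set of distances of $\mathcal I(R)$ is $\N$. Our construction uses generators that are not monomials, and it does not decide the corresponding questions for monomial ideals or for the power monoid of $\N_0$.

\begin{corollary} \label{5.4}
Let $R$ be a noetherian domain. In each of the following cases $\mathcal I(R)$ has a full system of sets of lengths.
\begin{enumerate}
\item[(a)] $R$ contains a regular sequence of length two. This holds in particular if $R = D[X]$, where $D$ is not a field.
\item[(b)] $R$ is integrally closed and $\dim R \ge 2$.
\item[(c)] $R$ is excellent and $\dim R \ge 2$.
\end{enumerate}
Thus, if $R$ is integrally closed, then $\mathcal I(R)$ either is factorial or has a full system of sets of lengths.
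\end{corollary}

\begin{proof}
Since $\mathcal I(R)$ is a BF-monoid, it suffices by Theorem \ref{5.1} to find a suitable pair. In case (a) we use Lemma \ref{2.1}(b). Note that $X, d$ is a regular sequence in $D[X]$ for every nonzero nonunit $d \in D$. In cases (b) and (c), $\overline R$ is a finitely generated $R$-module, and every prime of $\overline R$ has the same height as its contraction to $R$. In case (c), the latter is the dimension formula for universally catenary domains (\cite[Theorem 15.6]{Ma}). So Lemma \ref{2.1}(c) applies to any maximal ideal of height at least two. Finally, an integrally closed noetherian domain of dimension at most one is a Dedekind domain or a field.
\end{proof}

Our last result shows that, for local domains of dimension at least two, the condition on height-one primes in Lemma \ref{2.1}(c) is necessary.

\begin{theorem} \label{5.5}
Let $R$ be a local noetherian domain with $\dim R \ge 2$ such that $\overline R$ is a finitely generated $R$-module. Then the following statements are equivalent.
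\begin{enumerate}
\item[(a)] $\mathcal I(R)$ has a full system of sets of lengths.
\item[(b)] The set $\{ \min \mathsf L(\fa) \colon \fa \in \mathcal I(R) \}$ is unbounded.
\item[(c)] $\overline R$ has no maximal ideal of height one.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Lemma \ref{2.1}(c) and Theorem \ref{5.1}. We suppose that $\overline R$ has a maximal ideal $\mathfrak M$ of height one, and we show that (b) fails.

Let $\mathsf v$ be the valuation of the discrete valuation domain $\overline R_{\mathfrak M}$, and let $\mathsf v(I)$ denote its minimum on a nonzero fractional ideal $I$. Every proper ideal of $R$ lies in all maximal ideals of $\overline R$. In particular, $\max \mathsf L(I) \le \mathsf v(I)$ for all $I \in \mathcal I(R)$.

A primary decomposition of the nonzero conductor $(R : \overline R)$ yields $d \in \N$ and an ideal $\mathfrak f$ of $\overline R$ with $\mathfrak f + \mathfrak M = \overline R$ and $\mathfrak M^d \mathfrak f \subset R$. As $\overline R$ is semilocal, the Chinese Remainder Theorem provides $z \in 1 + \mathfrak f$ with $z\overline R = \mathfrak M$. Let $r \in R$ and $j \in \Z$ with $\mathsf v(r) \ge d$ and $\mathsf v(z^jr) \ge d$. Then $r, z^jr \in \mathfrak M^d$, and $z^jr - r = r(z^j - 1) = z^jr(1 - z^{-j})$ lies in $\mathfrak M^d\mathfrak f \subset R$. Therefore,
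\begin{equation} \label{shift}
\text{if } I \in \mathcal I(R), \ \mathsf v(I) \ge d, \text{ and } \mathsf v(z^jI) \ge d, \text{ then } z^jI \in \mathcal I(R) \,.
\end{equation}

Let $\fa \in \mathcal I(R)$. We claim that $\min \mathsf L(\fa) \le 2d$. Since $\dim \overline R \ge 2$, there is a maximal ideal $\mathfrak M' \ne \mathfrak M$, and $z$ is a unit of $\overline R_{\mathfrak M'}$. By Krull's Intersection Theorem in this ring, there is a largest $m$ such that $z^j\fa = I_1 \cdot \ldots \cdot I_m$ for some $j \in \Z$ and some proper ideals $I_1, \ldots, I_m$ of $R$. The claim is clear if $m < 2d$ or $\mathsf v(\fa) < 2d$. Otherwise, set $I = I_1 \cdot \ldots \cdot I_d$ and $J = I_{d+1} \cdot \ldots \cdot I_m$. Multiplying $I$ and $J$ by powers of $z$, we get $I'$ and $J'$ with $I'J' = \fa$ and $\mathsf v(J') = d$. Then $\mathsf v(I') \ge d$, so $I', J' \in \mathcal I(R)$ by \eqref{shift}. We have $\max \mathsf L(J') \le \mathsf v(J') = d$. The maximality of $m$, applied to $I'J$, gives $\max \mathsf L(I') \le d$. This proves the claim.
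\end{proof}

\begin{example} \label{5.6}
Nagata \cite[Appendix A1, Example 2]{Na} constructed a two-dimensional local noetherian domain $R$ whose integral closure is a finitely generated $R$-module with two maximal ideals, of heights one and two. By Theorem \ref{5.5}, the singleton $\{k\}$ is not a set of lengths of $\mathcal I(R)$ if $k$ is large. Hence Corollary \ref{5.4} does not extend to all noetherian domains of dimension at least two.
\end{example}

\end{document}
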